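\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\renewcommand{\P}{\mathbf P}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W_{k,E}}
\newcommand{\VW}{\mathcal{VW}_{k,E}}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\cExt}{\mathcal Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{Lifting hypersurfaces to finite covers}
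\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciliberto and Dedieu showed that a general hypersurface of degree $2k$ in
$\P^n$, double along a complete intersection of type $(k,k-d)$, comes from a
divisor on a double cover. We extend this to covers of any degree $m$, with
split or non-split Tschirnhausen bundle, and we remove the generality
assumption: under two explicit inequalities on $k$, every integral hypersurface
of degree $mk$ whose double locus has the appropriate resolution comes from a
divisor on a unique cover. Nodal plane curves show that both inequalities are
sharp, and that $m=2$ is the only degree in which dominance always holds in the
range found by Ciliberto and Dedieu.
\end{abstract}

Consider a smooth connected cover $\pi:V\to\P^n$ of degree $m$, with $n\geq2$.
Write $\pi_*\O_V=\O\oplus E^\vee$ and $L=\pi^*\O(1)$. If a smooth divisor
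$W\in|kL|$ is mapped birationally by $\pi$, its image $W^\flat$ has degree $mk$,
and the double locus $Z$ of $W^\flat$ is the degeneracy scheme of a map
$E\to(\O\oplus E)(k)$. For $m=2$ one has $E=\O(d)$, and $Z$ is a complete
intersection of type $(k,k-d)$. In that case Ciliberto and Dedieu
\cite[Thm.~3.2 and Prop.~3.5]{CD} proved a converse: for $k\geq d$, the general
hypersurface of degree $2k$ double along such a $Z$ arises from a family of
double covers of dimension $h^0(\O_{\P^n}(2d-k))$.

In this article we prove a converse for all $m$. Let $d=c_1(E)$, and let $a$ be
the largest degree of a generator or a relation in a minimal presentation of
the graded module of $E^\vee$; if $E=\bigoplus\O(a_i)$, then $a=\max a_i$.
Assume that
\[
k>2a\qquad\text{and}\qquad 4(m-1)\,k(k-1)>(2d-m+1)^2 .
\]
Then \emph{every} integral hypersurface of degree $mk$ with a double locus as
above comes from \emph{exactly one} pair $(V,W)$, where $V$ is an integral,
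possibly singular, flat cover with Tschirnhausen bundle $E$, and $W\in|kL|$ is
normal (Theorem~\ref{t:main}). The second inequality follows from the first if
$m\leq5$, and both hold if $k>a\max(2,\sqrt{m-1})$. Under the first inequality
alone, the only obstruction is that $W$ may lie on a cover of smaller degree.

Neither inequality can be weakened to allow equality, even if one only asks for
$W^\flat$ to be a limit of hypersurfaces that lift. Moreover no bound depending
on $a$ alone is sufficient, and for each $m\geq3$ there are counterexamples with
$a<k\leq2a$. These facts are proved in Section~\ref{S:sharp}. We do not
determine in general which hypersurfaces lift when $k\leq2a$. In
Section~\ref{S:misc} we do so, for all $k>a$, for covers defined by one
equation. This class contains all double covers, and we recover the theorem of
\cite{CD} with a description of every fibre.

The passage from the double locus of a hypersurface to a presentation of its
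normalization is due to Catanese \cite{Ca}, Mond--Pellikaan and
de~Jong--van~Straten; see \cite{KU,CS}. Results producing a variety of one more
dimension from a postulation go back to Halphen and Castelnuovo. See
\cite{GP,CCD} for curves of large degree, and \cite{AM} for rings generated in
degree one. In our setting the rings need not be generated in degree one, nor be
Cohen--Macaulay. We lift the multiplication of $\O_W$ to $\O\oplus E^\vee$, and
have to show that the result is associative and has no zero divisors.
Associativity is automatic for degree reasons when $k>3a$. To reach $k>2a$ we
combine the Harder--Narasimhan filtration with a lemma of Laffey and Guralnick
on commutators of rank one. Covers of smaller degree are then excluded by the
Hodge index theorem.

\section{Conventions and background}

\subsection{General conventions}

All schemes are defined over $\C$, and $n\geq2$. We write $R$ for the
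homogeneous coordinate ring of $\P^n$, $\O$ for $\O_{\P^n}$, and
$\Gamma_*\mathcal F=\bigoplus_jH^0(\mathcal F(j))$. The degree of a coherent
sheaf on $\P^n$ is its first Chern class. If $X$ is finite over $\P^n$, we
identify sheaves on $X$ with their direct images, and $L$ denotes the pull-back
of $\O(1)$.

\begin{para}\label{p:negative}
A \emph{cover} is an integral scheme $V$, finite and surjective over $\P^n$.
Every $\O$-submodule of $\O_V$ has degree $\leq0$. Indeed the preimage of a
general line is an integral curve, on which $-L$ has no sections, so $\O_V$
restricts to this line as a sum of line bundles of degrees $\leq0$.
\end{para}

\subsection{Tschirnhausen bundles}

\begin{para}\label{p:E}
If $V$ is a flat cover, the trace gives a splitting $\O_V=\O\oplus E^\vee$, and
$E$ is called the Tschirnhausen bundle of $V$. Throughout the text we fix a
vector bundle $E$ on $\P^n$, of rank $m-1\geq1$ and degree $d$, such that
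\[
H^0(E^\vee)=0,\qquad H^i(E^\vee(j))=0\quad\text{for all } i<n \text{ and } j<0 .
\]
This holds for all sums of ample line bundles and, by Kodaira vanishing, for the
Tschirnhausen bundles of all smooth covers. As in \cite{Laz}, Serre duality
shows that $E(-1)$ is $0$-regular. Hence $E(-1)$ is globally generated, and
$H^1(E)=0$.

Set $\E=\O\oplus E^\vee$ and $F=\Gamma_*\E$. Since $\E$ embeds in a trivial
bundle, all its subsheaves have degree $\leq0$. Let $a$ be the least integer
such that the $R$-module $F$ has a presentation with generators and relations of
degrees $\leq a$. Then $\E(a)$ is globally generated, and
\[
m-1\leq d\leq a(m-1).
\]
\end{para}

\section{Divisors on finite covers of the projective space}

\begin{para}
Let $W^\flat\subset\P^n$ be an integral hypersurface, and $W$ its normalization.
The \emph{double locus} $Z$ of $W^\flat$ is the subscheme defined by the
conductor $\mathfrak c=\cHom_{W^\flat}(\O_W,\O_{W^\flat})$. For $k\geq1$, let
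$\W\subset|\O(mk)|$ be the set of integral hypersurfaces of degree $mk$ for
which there is an exact sequence
\begin{equation}\label{eq:Z}
0\to E\to(\O\oplus E)(k)\to\I_Z(mk)\to0 .
\end{equation}
By the Hilbert--Burch theorem, this means that $Z$ is the degeneracy scheme of a
map $E\to(\O\oplus E)(k)$.
\end{para}

The next statement is an instance of the correspondence of \cite{Ca,KU,CS}.

\begin{proposition}\label{pr:dict}
An integral hypersurface $W^\flat$ of degree $mk$ belongs to $\W$ if and only if
there is an exact sequence of $\O$-modules
\begin{equation}\label{eq:W}
0\to\E(-k)\xrightarrow{\ \phi\ }\E\xrightarrow{\ \rho\ }\O_W\to0,
\qquad\rho(1)=1 .
\end{equation}
One may then take for the first map of \eqref{eq:Z} the transpose of the
component $\phi':\E(-k)\to E^\vee$ of $\phi$.
\end{proposition}

\begin{proof}
For $\O_{W^\flat}$-modules one has
$\cExt^1_\O(-,\O)=\cHom_{W^\flat}(-,\O_{W^\flat})(mk)$. As $W^\flat$ is
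Gorenstein and $\O_W$ satisfies $S_2$, the module $\O_W$ is reflexive. So this
functor exchanges $\O_W$ and $\mathfrak c(mk)$.

Assume \eqref{eq:Z}. Since $H^1(E)=0$, the equation of $W^\flat$ lifts to a
section of $\E^\vee(k)$. This gives an exact sequence
$0\to\E^\vee\to\E^\vee(k)\to\mathfrak c(mk)\to0$, whose dual is \eqref{eq:W}.
The constant $\rho(1)$ is nonzero because $H^0(\E(-k))=0$, and we rescale it.

Conversely, \eqref{eq:W} gives a resolution
\[
0\to\O(-mk)\to\E(-k)\xrightarrow{\ \phi'\ }E^\vee\to\mathcal N\to0
\]
of $\mathcal N=\O_W/\O_{W^\flat}$, a sheaf supported in codimension $\geq2$. The
dual complex is therefore a resolution of $\cExt^2(\mathcal N,\O)$. Dualizing
$0\to\O_{W^\flat}\to\O_W\to\mathcal N\to0$ identifies the latter sheaf with
$\O_Z(mk)$, and \eqref{eq:Z} follows.
\end{proof}

\begin{lemma}\label{l:product}
Let $W^\flat\in\W$.
\begin{enumerate}
\item[(i)] If $k>a$, composition with $\rho$ is a bijection
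$\End(\E)\to\Hom(\E,\O_W)$. In particular $\rho$ is unique up to automorphisms
of $\E$.
\item[(ii)] If $k>2a$, there is a unique $\O$-bilinear product on $\E$ for which
$\rho$ is multiplicative. It is commutative, with unit $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{p:E}, the map $F\to\Gamma_*\O_W$ is bijective in degrees $<k$. So if a
graded module $G$ is presented in degrees $<k$, every homomorphism
$G\to\Gamma_*\O_W$ of degree zero lifts uniquely to $F$. Apply this to $G=F$ for
(i), and to $G=F\otimes_RF$, which is presented in degrees $\leq2a$, for (ii).
The last assertions of (i) and (ii) follow from the uniqueness of liftings.
\end{proof}

\section{Covers containing a divisor}

\begin{para}
Let $\VW$ be the set of isomorphism classes over $\P^n$ of pairs $(V,W)$, where
$V$ is a flat cover with Tschirnhausen bundle isomorphic to $E$, and $W\in|kL|$
is a normal variety mapped birationally onto its image $W^\flat\subset\P^n$. The
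restriction sequence of $W$ in $V$ has the form \eqref{eq:W}, so we get a map
\[
q:\VW\to\W,\qquad(V,W)\mapsto W^\flat .
\]
Let $\mathbf E=\Spec\Sym E^\vee$ be the total space of $E$. For any
$W^\flat\in\W$, the surjection $\rho$ embeds $W$ in $\mathbf E$.
\end{para}

\begin{theorem}\label{t:main}
Let $k>2a$ and $W^\flat\in\W$.
\begin{enumerate}
\item[(i)] There is a unique cover $V\subset\mathbf E$ of degree $m'\leq m$
containing $W$. Moreover $m'>m/2$.
\item[(ii)] If $m'=m$, then $q^{-1}(W^\flat)$ consists of the single pair
$(V,W)$. If $m'<m$, it is empty.
\item[(iii)] One has $m'=m$ provided that
\begin{equation}\label{eq:bound}
4(m-1)\,k(k-1)>(2d-m+1)^2 .
\end{equation}
\end{enumerate}
Thus $q$ is injective for $k>2a$, and bijective if in addition \eqref{eq:bound}
holds.
\end{theorem}

\begin{corollary}\label{c:main}
The map $q$ is bijective if $k>a\max(2,\sqrt{m-1})$. In particular, for
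$m\leq5$ it is bijective for all $k>2a$.
\end{corollary}

In the rest of this section we assume $k>2a$, fix $W^\flat\in\W$, and give $\E$
the product of Lemma~\ref{l:product}. We denote by $K$ the function field of
$\P^n$ and by $B$ the generic stalk of $\E$. It is a commutative $K$-algebra of
dimension $m$, not known to be associative. An \emph{ideal} of $B$ is a subspace
stable under multiplication by all elements of $B$.

We start with two lemmas. The first is a version for families of operators of a
theorem of Laffey \cite{Laf} and Guralnick \cite{Gu}; the argument is that of
\cite{CLR}.

\begin{lemma}\label{l:comm}
Let $\mathfrak A$ be a central simple algebra over a field $K'$, generated by a
subset $\Sigma$, and let $Q\neq0$ be a finite-dimensional $\mathfrak A$-module.
Let $X\in\mathfrak A$. If $T=\sum_{Y\in\Sigma}[X,Y]Q$ has dimension $\leq1$ over
$K'$, then $X\in K'$.
\end{lemma}

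\begin{proof}
We may extend scalars to an algebraic closure, replace $Q$ by a simple
submodule, and subtract an eigenvalue from $X$. Then $Q$ is faithful and $X$ is
not invertible. If $T\subset XQ$, the identity $YX=XY-[X,Y]$ shows that $XQ$ is
a submodule; it is proper, so $X=0$. Otherwise $T\cap XQ=0$. Then for
$v\in\ker X$ and $Y\in\Sigma$ we have $XYv=[X,Y]v\in T\cap XQ=0$. So $\ker X$ is
a nonzero submodule, and again $X=0$.
\end{proof}

\begin{lemma}\label{l:rank}
Let $V$ be a cover, $\G\subset\E$ a subsheaf of rank $s>0$ and degree
$\geq-as$, and $\lambda:\G\to\O_V$ an $\O$-linear map whose kernel is contained
in $\ker\rho$. If $r$ is the rank of $\ker\lambda$, then
\[
\deg\lambda(\G)\geq\deg\G+rk\qquad\text{and}\qquad r<s/2 .
\]
\end{lemma}

\begin{proof}
The sheaf $\ker\lambda$ embeds in $\E(-k)$, so its degree is at most $-rk$ by
\ref{p:E}. This is the first inequality. Since $\deg\lambda(\G)\leq0$ by
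\ref{p:negative}, we get $rk\leq as<ks/2$.
\end{proof}

\begin{proposition}\label{pr:exist}
There is a cover $V\subset\mathbf E$ of degree at most $m$ containing $W$.
\end{proposition}

\begin{proof}
Choose a maximal chain of ideals $0=B_0\subsetneq\dots\subsetneq B_t=B$, and put
$\G_j=\E\cap B_j$. Let $j$ be the least index with $\rho(\G_j)\neq0$. The sheaf
$\mathcal Q=\G_j/\G_{j-1}$ is torsion free, with generic stalk $Q=B_j/B_{j-1}$.
Multiplication gives an $\O$-linear map $\lambda:\E\to\mathcal End(\mathcal Q)$
with $\lambda(1)=\mathrm{id}$. Let $\A\subset\mathcal End(\mathcal Q)$ be the
$\O$-subalgebra generated by its image. It is associative, coherent and torsion
free. Its generic stalk $\mathfrak A$ acts faithfully and irreducibly on $Q$, so
it is a simple algebra, whose centre is a field $K'$. The centre $\A\cap K'$ of
$\A$ is thus the structure sheaf of a cover of degree $[K':K]$.

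The map $\rho$ induces a nonzero map $\bar\rho:\mathcal Q\to\O_W$ such that
$\bar\rho(\lambda(x)v)=\rho(x)\bar\rho(v)$. If a noncommutative polynomial in
operators $\lambda(x)$ vanishes, the same polynomial in the functions $\rho(x)$
annihilates $\bar\rho(\mathcal Q)$. It then vanishes too, because $W$ is
integral. So there is a homomorphism of $\O$-algebras
\[
\chi:\A\to\O_W\qquad\text{with}\qquad\chi\circ\lambda=\rho .
\]
In particular $\ker\lambda\subset\ker\rho$.

We claim that $\A$ is commutative. Suppose it is not. Let
$0=\E_0\subset\E_1\subset\cdots$ be the Harder--Narasimhan filtration of $\E$,
with slopes $\mu_1>\mu_2>\cdots$. These are all $\geq-a$, as $\E(a)$ is globally
generated. Let $i$ be the least index such that $\lambda(\E_i)$ is not central,
and let $s$ be the rank of $\E_{i-1}$. Then
\begin{equation}\label{eq:half}
s<2\,[K':K].
\end{equation}
This is clear if $s=0$. Otherwise it follows from Lemma~\ref{l:rank}, applied to
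the map from $\E_{i-1}$ to the centre of $\A$.

For $y,z\in H^0(\E(a))$, consider the map
\[
\E\to\E(2a),\qquad x\mapsto x(yz)-y(xz).
\]
Its composition with $\rho$ is zero, so it equals $\phi\circ N$ for some
$N:\E\to\E(2a-k)$. The Harder--Narasimhan slopes of $\E_i$ are $\geq\mu_i$,
while those of $(\E/\E_{i-1})(2a-k)$ are $<\mu_i$. Hence
$N(\E_i)\subset\E_{i-1}(2a-k)$. Let $U\subset B$ be the generic stalk of
$\phi(\E_{i-1}(-k))$, which has dimension $s$. Choose $x$ in the generic stalk
of $\E_i$ with $\lambda(x)\notin K'$. As $\E(a)$ is globally generated, we have
shown that
\[
x(yz)-y(xz)\in U\qquad\text{for all }y,z\in B .
\]
It follows that $T=\sum_{y\in B}[\lambda(x),\lambda(y)]Q$ lies in the image of
$U\cap B_j$ in $Q$, so $\dim_KT\leq s$. But $T$ is a $K'$-subspace, because $K'$
is central. By \eqref{eq:half} we get $\dim_{K'}T\leq1$, and Lemma~\ref{l:comm}
gives $\lambda(x)\in K'$. This contradiction proves the claim.

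Therefore $V=\Spec\A$ is a cover, of degree $[K':K]\leq\dim_KQ\leq m$. The maps
$\lambda$ and $\chi$ give the embeddings $W\subset V\subset\mathbf E$.
\end{proof}

\begin{proposition}\label{pr:unique}
The cover $V$ of Proposition~\ref{pr:exist} is unique. The natural map
$\lambda:\E\to\O_V$ is multiplicative and surjective, and the degree $m'$ of $V$
satisfies
\[
m'>m/2,\qquad\deg\O_V\geq-d+(m-m')k .
\]
\end{proposition}

\begin{proof}
Let $V\subset\mathbf E$ be any cover of degree $m'\leq m$ containing $W$. For
$y,z\in H^0(\E(a))$, the section $\lambda(y)\lambda(z)-\lambda(yz)$ of $2aL$
vanishes on $W$. If it were nonzero, its divisor would have degree
$2am'<mk=\deg W$. So it is zero, and $\lambda$ is multiplicative. The image of
$\lambda$ is then a subalgebra which generates $\O_V$, so $\lambda$ is
surjective. The two inequalities follow from Lemma~\ref{l:rank} with $\G=\E$.

Since $\O_V$ is torsion free, $V$ is determined by the generic stalk
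$I\subset B$ of $\ker\lambda$. This is an ideal of dimension $<m/2$, and $B/I$
is a field. If $I'$ comes from another such cover, then $I+I'\neq B$, so the
image of $I'$ in $B/I$ is zero. By symmetry $I=I'$.
\end{proof}

\begin{proposition}\label{pr:hodge}
If $m'<m$, then $4(m-1)\,k(k-1)\leq(2d-m+1)^2$.
\end{proposition}

\begin{proof}
Restrict $V$ and $W$ to a general plane in $\P^n$, keeping the notation. By
Bertini's theorem $V$ becomes an integral surface and $W$ a smooth connected
curve. The sequence \eqref{eq:W} stays exact, and $\deg\O_V$ is unchanged. By
Riemann--Roch applied to \eqref{eq:W}, the genus $g$ of $W$ satisfies
\[
2g-2=mk(k-3)+2kd .
\]
Let $V^\nu$ be the normalization of $V$, and $\delta=-\deg\O_{V^\nu}$. By
\ref{p:negative} and Proposition~\ref{pr:unique},
\[
0\leq\delta\leq-\deg\O_V\leq d-(m-m')k .
\]
The torsion sheaf $\O_{V^\nu}/\O_V$ thus has degree $\leq d<mk$, and its support
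does not contain $W^\flat$. So $W$ has a strict transform on the minimal
resolution $S$ of $V^\nu$. It is isomorphic to the smooth curve $W$, and we call
it $W$ as well.

The divisor $P=K_S+2L$ is nef. If $S\cong\P^2$, this holds because
$L^2=m'\geq2$. Otherwise, the $K_S$-negative extremal rays of $S$ are spanned by
curves $C$ with $-2\leq K_S\cdot C<0$. Such a curve is not contracted in
$V^\nu$, by minimality, so $L\cdot C\geq1$ and $P\cdot C\geq0$. As $L$ is nef,
the assertion follows from the cone theorem.

The preimage in $S$ of a general line is a smooth curve with
$\chi(\O)=m'-\delta$, so adjunction gives $P\cdot L=2\delta-m'$. Hence
\[
0\leq(2W+P)\cdot L=2mk+2\delta-m'\leq(2k-1)m'+2d .
\]
Adjunction for $W$, together with $P^2\geq0$, gives
\[
(2W+P)^2\geq4(2g-2+2mk)=4mk(k-1)+8kd .
\]
By the Hodge index theorem,
\[
4mk(k-1)+8kd\leq\theta(m'),\qquad\text{where}\quad
\theta(x)=\frac{((2k-1)x+2d)^2}{x}.
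\]
The function $\theta$ is increasing for $x\geq2d/(2k-1)$. Since
$2d\leq(k-1)(m-1)$, this interval contains $m/2$, and hence $m'$. Therefore
$4mk(k-1)+8kd\leq\theta(m-1)$, which expands to the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Propositions~\ref{pr:exist} and~\ref{pr:unique} give (i), and
Proposition~\ref{pr:hodge} gives (iii).

Assume $m'=m$. Then $\lambda:\E\to\O_V$ is an isomorphism, so $V$ is flat with
Tschirnhausen bundle $E$. The nonzero section $f=\phi(1)$ of $kL$ vanishes on
$W$. The ideals $f\O_V(-k)\subset\I_{W/V}$ are both isomorphic to $\E(-k)$ as
$\O$-modules, so they have the same Hilbert polynomial and are equal. Thus
$W\in|kL|$, and $(V,W)\in q^{-1}(W^\flat)$.

Conversely let $(V_1,W)\in q^{-1}(W^\flat)$. By Lemma~\ref{l:product}(i), we may
identify $\O_{V_1}$ with $\E$ so that restriction to $W$ is $\rho$. This embeds
$V_1$ in $\mathbf E$ as a cover of degree $m$ containing $W$. By (i) we have
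$V_1=V$ and $m'=m$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
By \ref{p:E} and the assumption,
\[
\frac{(2d-m+1)^2}{m-1}\leq(2a-1)^2(m-1)<4k^2\Bigl(1-\frac1{2a}\Bigr)^2
<4k^2\Bigl(1-\frac1k\Bigr),
\]
so \eqref{eq:bound} holds.
\end{proof}

\section{Nodal plane curves that do not lift}\label{S:sharp}

\begin{theorem}\label{t:sharp}
Let $n=2$. In each of the following cases, $\W$ contains a nodal curve which is
not in the Zariski closure of the image of $q$:
\begin{enumerate}
\item[(a)] $E=\O(a)^{m-1}$ and $k=2a$, for any $m\geq4$ and $a\geq1$;
\item[(b)] $E=\O(2)\oplus\O(3)$ and $k=4$;
\item[(c)] $E=\O(1)^c\oplus\O(2)^c$ with $c=\binom k2$, for any $k\geq5$.
\end{enumerate}
\end{theorem}

In case (a) with $m=4$, the inequality \eqref{eq:bound} holds, so the condition
$k>2a$ is sharp for every $a$. In case (c) we have $a=2$, $m-1=2c$ and $d=3c$.
Thus $k>2a$, and both sides of \eqref{eq:bound} equal $16c^2$. So
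\eqref{eq:bound} is sharp for every $k\geq5$, and cannot be replaced by a bound
depending only on $a$. Cases (a) and (b) show that for every $m\geq3$ the map
$q$ may fail to be dominant with $k>a$.

\begin{lemma}\label{l:family}
Let $n=2$ and $k>a$, and let $W^\flat\in\W$ lie in the closure of the image of
$q$. Then any sequence \eqref{eq:W} for $W^\flat$ is the fibre at $0$ of a flat
family
\[
0\to\E(-k)\xrightarrow{\ \phi_t\ }\E\xrightarrow{\ \rho_t\ }\O_{W_t}\to0
\]
over a smooth pointed curve $(T,0)$, whose fibre at each $t\neq0$ is isomorphic
to the restriction sequence of a pair $(V_t,W_t)\in\VW$. If $k>2a$, the induced
products on $\E$ vary algebraically with $t$.
\end{lemma}

\begin{proof}
The pairs in $\VW$ are parametrized by a constructible subset of
$\Hom(\E\otimes\E,\E)\times H^0(\E(k))$, so the image of $q$ is constructible.
Hence there is a family $(W^\flat_t)_{t\in T}$ with $W^\flat_0=W^\flat$ and all
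other members in this image. By \eqref{eq:W} these curves have the same
geometric genus, so their normalizations form a smooth family \cite{Te}.

By Lemma~\ref{l:product}(i), the dimension of $\Hom(\E,\O_{W_t})$ is constant.
After shrinking $T$, Grauert's theorem extends $\rho$ to a family $\rho_t$ with
$\rho_t(1)=1$. Each $\rho_t$ is a surjection as in \eqref{eq:W} composed with an
endomorphism $u_t$ of $\E$. For $t$ near $0$ the map $\rho_t$ is injective on
$H^0(\E(a))$. Then $u_t$ is bijective on this space, so it is an automorphism.
The kernels of the $\rho_t$ thus form a flat family of bundles isomorphic to
$\E(-k)$, and Grauert's theorem extends $\phi$ as well. The last assertion
follows in the same way from the isomorphisms
$\Hom(\E\otimes\E,\E)\cong\Hom(\E\otimes\E,\O_{W_t})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
(a) Consider the irreducible family of smooth curves $C$ of genus $m-1$, with a
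line bundle $L$ of degree $2m$ and three independent sections without common
zeros. As $H^1(L)=0$, the $R$-module $A=\Gamma_*\O_C$ is Cohen--Macaulay of
regularity $2$, with Hilbert series $(1+(m-1)t)(1-t^2)/(1-t)^3$. If
$R_1A_1=A_2$, its minimal resolution is therefore
\[
0\to R(-2)\oplus R(-3)^{m-1}\to R\oplus R(-1)^{m-1}\to A\to0 .
\]
The condition $R_1A_1=A_2$ is open. It holds for a general projection of a
smooth quadric section of a rational normal scroll of degree $m$ in $\P^{m+1}$.
So it holds for a general member $C$ of our family, whose plane model $C^\flat$
is moreover nodal.

This curve $C\subset\P^{m+1}$ lies on no surface $S$ of minimal degree $m$.
Otherwise $h^0(\O_S(2))=3m+3>h^0(2L)$, so $C$ would be a quadric section of $S$.
Then $C$ would be hyperelliptic, or $S$ would be the Veronese surface and
$L=2K_C$, contrary to generality. Green's theorem \cite[Thm.~3.c.1]{Gr} states
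that a smooth linearly normal curve in $\P^r$, of degree $>r+1$ and with
$K_{r-2,1}\neq0$, lies on a surface of minimal degree. With $r=m+1$ it gives
\[
\Tor^{P}_{m-1}(A,\C)_m=0,\qquad P=R[y_1,\dots,y_{m-1}]=\Sym A_1 .
\]

Let $\psi:\P^2\to\P^2$ be the map given by the $a$-th powers of the coordinates,
followed by a general projectivity. The curve $W^\flat=\psi^{-1}(C^\flat)$ is
nodal, with normalization $W=C\times_{\P^2}\P^2$. By flat base change we obtain
\eqref{eq:W} with $E=\O(a)^{m-1}$ and $k=2a$. In particular $W$ is connected and
$W^\flat\in\W$. Giving now the $y_i$ degree $a$, we also obtain
$\Tor^P_{m-1}(\Gamma_*\O_W,\C)_{ma}=0$.

Suppose there is a family as in Lemma~\ref{l:family}. For $t\neq0$ the ring
$F_t=\Gamma_*\O_{V_t}$ is free over $R$, with
$F_t/R_+F_t=\C[y_1,\dots,y_{m-1}]/(y_1,\dots,y_{m-1})^2$. Hence
$\Tor^P_{m-1}(F_t,\C)_{ma}\neq0$. The same holds for
$\Gamma_*\O_{W_t}=F_t/f_tF_t$, because the equation $f_t$ of $W_t$ is a nonzero
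divisor and acts as zero on $\Tor^P(F_t,\C)$. This contradicts the
semicontinuity of Koszul homology.

\smallskip
(b) Use coordinates $x,y,z$, and let $p=(0:0:1)$ and $p'=(0:1:0)$. Choose forms
$\alpha,\beta,\gamma,\delta$ of degrees $4,5,2,3$, general subject to
$\alpha(p)=0$, and put
\[
\Delta_5=y^2z\gamma-x\alpha,\qquad\Delta_6=y^2z\delta-x\beta,\qquad
\Delta_7=\alpha\delta-\beta\gamma .
\]
By Bertini's theorem, away from $p$ and $p'$ the curves $\Delta_5$ and
$\Delta_6$ meet transversally in a finite set $Z'$. The form $\Delta_7$ vanishes
on $Z'$, because $x\Delta_7$ and $y^2z\Delta_7$ lie in $(\Delta_5,\Delta_6)$. It
vanishes neither at $p$ nor at $p'$. The curve $\Delta_5$ has a node at $p$ and
is smooth at $p'$. Therefore the general member $W^\flat$ of the linear system
spanned by $\Delta_5\Delta_7$ and the forms of degree $12$ in
$(\Delta_5,\Delta_6)^2$ has nodes at $Z=Z'\cup\{p\}$, and is smooth elsewhere.

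The reduced scheme $Z$ is defined by the maximal minors
$\Delta_5,\Delta_6,y\Delta_7$ of
\[
(u_{ij})=\begin{pmatrix}yz&\alpha&\beta\\x&y\gamma&y\delta\end{pmatrix},
\qquad\text{with degrees}\quad\begin{pmatrix}2&4&5\\1&3&4\end{pmatrix}.
\]
This gives \eqref{eq:Z}. It also gives $H^1(\I_Z(9))=0$, so the nodal curve
$W^\flat$ is irreducible, and $W^\flat\in\W$.

For matrices with these degrees, the condition $u_{22}\in(u_{11},u_{21})$ is
invariant under graded row and column operations. It is closed on the open set
where $u_{11}$ and $u_{21}$ are coprime. Our matrix lies in this open set and
fails the condition, as $\gamma(p')\neq0$. By Proposition~\ref{pr:dict} and the
uniqueness of minimal resolutions, the same is true of the matrix $\phi'$ of
$W^\flat$.

On the other hand the condition holds for every pair in $\VW$. Indeed, let
$1,v,w$ be a basis of $\Gamma_*\O_V$ of degrees $0,2,3$, and let
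$f=f_0+u_{11}v+u_{21}w$ be the equation of the divisor. Then $u_{22}$ is the
coefficient of $w$ in $vf=f_0v+u_{11}v^2+u_{21}vw$. So $W^\flat$ belongs to no
family as in Lemma~\ref{l:family}.

\smallskip
(c) The construction is modelled on the degeneration of $\P^2$ to the normal
cone of a curve; compare Mori's example \cite[4.3]{Mo}. Let $D$ be a smooth
plane curve of degree $k$ and genus $g$, and $h=\O_D(1)$. Let $N$ be a general
line bundle on $D$ of degree $k(k-2)=2g-2+k$. Then $N$ is very ample, $N-h$ is
globally generated, and $\varepsilon=N-(k-2)h$ is nontrivial of degree zero.

Embed the ruled surface $p:S=\P(h\oplus N)\to D$ by its tautological bundle $L$.
It has degree $k(k-1)=2c$. We identify $D$ with the section given by the
quotient $h$, so that $D\sim L-p^*N$. This section spans a plane $\Lambda$, and
$S\cap\Lambda=D$ as schemes, since $N$ is globally generated. Let $W$ be a
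general curve in the very ample class
\[
3L+(k-2)(L-p^*h)\ \sim\ kL+D+p^*\varepsilon .
\]
Its degree is $(2c+1)k=mk$. A general projection to $\P^2$ is finite on
$X=S\cup\Lambda$, and maps $W$ birationally onto a nodal curve $W^\flat$.

Let $M$ be any line bundle of degree $k(k-2)$ on $D$. We claim that
$\O_S(p^*M-L)\cong E^\vee$ as an $\O$-module. First, $H^1(S,p^*M+jL)=0$ for all
$j$. For $j\geq0$, the direct image on $D$ is a sum of line bundles of degrees
$>2g-2$. For $j=-1$ all the cohomology vanishes. For $j\leq-2$ the direct image
is zero, and $R^1p_*$ is a sum of line bundles of degrees
$\leq k(k-2)-2c<0$. By Horrocks' criterion, $\O_S(p^*M-L)$ is a sum of $2c$ line
bundles on $\P^2$. As it has no cohomology, each summand is $\O(-1)$ or
$\O(-2)$. The number of summands $\O(-1)$ is $h^0(M)=c$, which proves the claim.

Apply the claim with $M=N$ and $M=(k-2)h$ to the sequences
\begin{gather*}
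0\to\O_S(-D)\to\O_X\to\O_\Lambda\to0,\\
0\to\O_\Lambda(-k)\to\I_{W/X}\to\O_S(-W)\to0 .
\end{gather*}
Both split over $\O$, and we get $\O_X\cong\E$ and $\I_{W/X}\cong\E(-k)$. So
$W^\flat\in\W$, and the product of Lemma~\ref{l:product} is that of $\O_X$.

Suppose there is a family as in Lemma~\ref{l:family}. For $t\neq0$ there is a
nonzero map $\ker\rho_t\to\E(-k)$ commuting with all multiplications, since
$W_t\in|kL|$. Such maps are the solutions of a linear system of equations
depending algebraically on $t$. So there is a nonzero $\O_X$-linear map
$u:\I_{W/X}\to\O_X(-k)$. Off the finite set $W\cap\Lambda$, its composition with
$\O_X(-k)\to\O_\Lambda(-k)$ is a section of $\O_\Lambda(-k)$; hence this
composition is zero. Thus $u$ takes values in $\O_S(-kL-D)$. It kills the
subsheaf $\O_\Lambda(-k)$ for reasons of support, and induces a nonzero map
$\O_S(-W)\to\O_S(-kL-D)$. This is a nonzero section of $p^*\varepsilon$, a
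contradiction.
\end{proof}

\section{Simple covers, double covers, and $K3$ surfaces}\label{S:misc}

Let $e\geq1$ and $E=\O(e)\oplus\O(2e)\oplus\dots\oplus\O((m-1)e)$. Call a cover
\emph{simple} if it is defined in $\P(1^{n+1},e)$ by an equation
$Y^m+g_1Y^{m-1}+\dots+g_m=0$ with $g_i\in R_{ie}$. For these covers the range
$a<k\leq2a$ can also be settled, by an elementary argument close to the
computation in weighted projective space at the end of \cite[\S3]{CD}.

\begin{proposition}\label{pr:simple}
With $E$ as above, let $k>a=(m-1)e$ and $W^\flat\in\W$. Then $q^{-1}(W^\flat)$
contains a simple cover if and only if the $R$-algebra $A=\Gamma_*\O_W$ is
generated by one element of degree $e$. In that case all covers in
$q^{-1}(W^\flat)$ are simple, and this fibre is an affine space of dimension
$h^0(\O(me-k))$.
\end{proposition}

\begin{proof}
Since $E$ splits, $F\to A$ is surjective with kernel $F(-k)$. This shows that
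the condition is necessary. As $k>a$, it also shows that $F/R_+F=A/R_+A$.

Assume $A=R[y]$ with $\deg y=e$. Then $1,y,\dots,y^{m-1}$ generate the
$R$-module $A$ minimally. The monic homogeneous polynomials $G\in R[Y]$ of
degree $m$ in $Y$ with $G(y)=0$ form a nonempty affine space, whose direction is
the space of relations of degree $me$. The latter is $F_{me-k}=R_{me-k}$,
because $me-k<e$. Each such $G$ is irreducible: otherwise, $A$ being a domain,
$y$ would satisfy a monic equation of lower degree. So $G$ defines a cover
$V\supset W$. The ideal of $W$ in $R[Y]/(G)$ has the Hilbert function of
$F(-k)$, hence is generated by any of its nonzero elements of degree $k$. Thus
$(V,W)\in\VW$.

Conversely, for any $(V,W)$ in the fibre, $y$ lifts uniquely to
$Y\in\Gamma_*\O_V$, and $1,Y,\dots,Y^{m-1}$ is an $R$-basis by Nakayama's lemma.
So the pair comes from a unique $G$.
\end{proof}

\begin{para}[Double covers]
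For $m=2$ the condition on $A$ is automatic. So for all $k>d$ the map $q$ is
surjective, and each of its fibres is an affine space of dimension
$h^0(\O(2d-k))$. If $k=d$, then $Z$ is empty and $W=W^\flat$, with equation
$g=0$ say. The fibre then consists of the pairs $V=\{Y^2=f^2-g\}$,
$W=\{Y=f\}$, with $f\in R_d$ taken up to sign. This gives the theorem of
\cite{CD} in its whole range, for every integral hypersurface whose double locus
is a complete intersection of type $(k,k-d)$, smooth or not.
\end{para}

\begin{para}[Curves on $K3$ surfaces]
A general net in the polarization of a general $K3$ surface of genus $g$ defines
a cover of $\P^2$ of degree $2g-2$, with
\[
E=\O(1)^{g-2}\oplus\O(2)^{g-2}\oplus\O(3),\qquad a=3,\qquad d=3g-3 .
\]
The condition $k>2a$ is $k\geq7$, the threshold which appears in \cite{CD} for
$g=2$. The inequality \eqref{eq:bound} reads $4(2g-3)k(k-1)>(4g-3)^2$, and
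follows from $k\geq7$ when $g\leq20$. Under these two conditions, every curve in
$\W$ comes from a unique pair $(V,W)$. The surface $V$ is Cohen--Macaulay and
smooth along the ample curve $W$, hence normal, and $H^1(\O_V)=0$. The sheaf
$\omega_V\cong\E^\vee(-3)\cong\E$ has a nonzero section and the Hilbert
polynomial of $\O_V$, so it is trivial. Thus the resolution of the double locus
of a plane model is enough to place the curve on a normal surface with trivial
canonical bundle.
\end{para}

\end{document}
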